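# Nonlinear Bloch function description of a trapped lattice condensate at any lattice depth and interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of a repulsive Bose-Einstein condensate in a one-dimensional periodic potential and a harmonic trap. We prove that the cubic effective mass equation determines the density at every interaction strength, provided its solution is read as a local chemical potential and inserted into the nonlinear Bloch function of the lattice. The $L^1$ error is at most a universal constant times the population of the central site. The constant does not depend on the shape or depth of the lattice, the trap frequency or the atom number. The order of the error is optimal for every nonconstant lattice. We also bound the error of the local density approximation, and give a necessary and sufficient condition for using the linear Bloch function in a cosine lattice.

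## I. Introduction

Condensates in optical lattices are now studied from shallow lattices to the tight-binding limit, and over a wide range of densities [1]. The lattice is almost always accompanied by a trap, and the resulting ground state is described by different approximations in different regimes.

Steel and Zhang [2] wrote the wave function as the lowest Bloch function times an envelope, which obeys a cubic equation with an effective mass. For strong interactions they used a Thomas-Fermi approximation instead. Krämer *et al.* [3] applied a local density approximation to the periodic solutions of the nonlinear equation, and Smerzi and Trombettoni [4] developed a nonlinear tight-binding model. These treatments are formal or numerical.

Rigorous results concern separate limits. Sparber [5] justified the time-dependent envelope equation for a fixed smooth lattice and a nonlinearity as weak as the envelope's kinetic energy. Ilan and Weinstein [6] treated solitons near a band edge of a fixed lattice, and Pelinovsky and Schneider [7] treated the tight-binding limit. Aftalion and Helffer [8] obtained ground state energies in deep lattices, for weak and strong interactions, with the axial trap removed. Gallo and Pelinovsky [9] and Karali and Sourdis [10] resolved the Thomas-Fermi limit with a trap but no lattice. We know of no earlier error bound for the trapped ground state that is uniform in the interaction strength or in the lattice.

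Our aim is a single approximation with a bound that is uniform in both. The envelope equation of Ref. [2] needs no alteration. What must change is the way the wave function is rebuilt from it. The kinetic energy of the envelope matters only where the density is low, and there the linear effective mass is correct. Where the density is high, the squared envelope is just the local chemical potential, and the nonlinear Bloch function converts this into the correct density.

Section II states the result and transforms the equation so that the size of the lattice disappears from all constants. Section III gives the proof for weak and for strong nonlinearity. Section IV establishes optimality and the limit of validity of the linear Bloch function.

## II. Condensate in a lattice and a trap

### A. Linear and nonlinear Bloch functions

We use units in which $\hbar$, the mass and the lattice period equal one, and absorb the coupling constant into the wave function. The ground state is the positive solution of

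$$-\tfrac12\psi''+\left(U+\tfrac12\Omega^2x^2\right)\psi+\psi^3=\mu\psi,\qquad \int\psi^2dx=C. \tag{1}$$

Here $C$ is proportional to the atom number. The lattice $U$ is any continuous real function of period 1, shifted so that its lowest band starts at zero. Let $\phi>0$ be the Bloch function at that energy, with $\int_0^1\phi^2=1$. The effective mass (see Ref. [11] for this form) and the effective nonlinearity are

$$m^*=\int_0^1\phi^{-2}dx\ge1,\qquad \gamma=\int_0^1\phi^4dx .$$

For $\nu>0$ the nonlinear Bloch function $u_\nu$ is the positive periodic solution of

$$-\tfrac12u_\nu''+Uu_\nu+u_\nu^3=\nu u_\nu .$$

Its site population is $n(\nu)=\int_0^1u_\nu^2$, and we put $u_0=0$.

We use the following standard facts about such equations [12–14].

- The function $u_\nu$ exists and is unique. At each $x$ it is smooth in $\nu>0$ and increases strictly from $0$ to $\infty$.
- In a confining trap, a positive decaying solution exists exactly when $\mu$ exceeds the lowest linear eigenvalue. It is unique and increases continuously with $\mu$, and its norm takes every positive value.

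### B. Envelope equation

For $E>\Omega/(2\sqrt{m^*})$ let $B$ be the positive decaying solution of

$$-\frac1{2m^*}B''+\tfrac12\Omega^2x^2B+B^3=EB. \tag{2}$$

This is the stationary envelope equation of Ref. [2], where the density is taken to be $\phi^2B^2/\gamma$. We take instead

$$\rho_E(x)=\left[u_{B(x)^2}(x)\right]^2 .$$

A unique $E$ gives $\int\rho_E=C$. With this choice, write $\nu_0=B(0)^2$ and $n_0=n(\nu_0)$. The ratio $D=C/n_0$ is the effective number of occupied sites.

**Theorem 1.** *There is a universal constant $K$ such that, for every $U$, every $\Omega>0$ and every $C>0$,*

$$\int|\psi^2-\rho_E|\,dx\le Kn_0 .$$

*The relative error is therefore at most $K/D$.*

Below, $K$ and $c$ denote positive universal constants that may change from line to line.

### C. Removing the size of the lattice

We factor out $\phi$ and pass to the scale coordinate familiar from the theory of strings [15]:

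$$y=\frac1{m^*}\int_0^x\phi^{-2},\qquad F=\sqrt{m^*\gamma}\,\frac\psi\phi,\qquad P=m^*\phi^4,\qquad Q=\frac{m^*\phi^6}\gamma .$$

The map $y(x)$ is increasing, fixes the integers and commutes with unit translations, so $|y-x|\le1$. As functions of $y$, both $P$ and $Q$ are positive, with period 1 and mean 1. The proof of Theorem 1 uses no other quantitative property of the lattice.

Put $\sigma=m^*\mu$, $\varepsilon=m^*E$, $t=m^*\nu$ and $\omega=\sqrt{m^*}\,\Omega$. Let $V(y)=\frac12\omega^2y^2$ and $\tilde V(y)=V(x(y))$. Equation (1) becomes

$$-\tfrac12F''+P(\tilde V-\sigma)F+QF^3=0 . \tag{3}$$

We denote its solution by $F_\sigma$. The function $g_t=\sqrt{m^*\gamma}\,u_\nu/\phi$ is the periodic solution of (3) with $\tilde V=0$ and $\sigma=t$. Densities are measured in the norm $|f|_P=\int P|f|\,dy$, and the site population becomes

$$N(t)=\int_0^1Pg_t^2\,dy=m^*\gamma\,n(\nu).$$

The envelope $b=\sqrt{m^*}B$, regarded as a function on the line, satisfies

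$$b''=2qb,\qquad q=b^2-\lambda,\qquad \lambda=\varepsilon-V,\qquad \varepsilon>\omega/2. \tag{4}$$

**Lemma 1.** *There is a universal $t_1\in(0,1)$ such that, for $0<t\le t_1$, we have $g_t=\sqrt t\,k(y,t)$ with $\frac12\le k\le2$. In the $W^{1,\infty}$ norm in $y$,*

$$\|k-1\|\le Kt,\qquad \|\partial_tk\|+\|\partial_t^2k\|\le K.$$

*In particular $t/4\le N(t)\le4t$ and $N'(t)\le K$ for these $t$.*

*Proof.* Put $f_k=Qk^3-Pk$. For periodic $f$, let $\mathcal Gf$ be the periodic solution of $\frac12v''=f-\int_0^1f$ with mean zero. The operator $\mathcal G$ is bounded from $L^1$ to $W^{1,\infty}$. The equation $\frac12k''=tf_k$ follows from

$$k-\int_0^1k+\tfrac12\int_0^1f_k-t\,\mathcal Gf_k=0 .$$

The left side is a polynomial map on periodic $W^{1,\infty}$, with universal bounds, and it vanishes at $(k,t)=(1,0)$. Its derivative in $k$ there is $v\mapsto v+\ell(v)$, where $\ell(v)=\frac12\int_0^1(3Q-P-2)v$. Since $\ell(1)=0$, the inverse is $v\mapsto v-\ell(v)$, which has a universal bound. The analytic implicit function theorem and the uniqueness of $g_t$ give the claim. ∎

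To compare $F$ with $g_t$ we use the quotient $f=F/g_t$, as in Ref. [16]. In the coordinate defined by $d\tau=g_t^{-2}dy/\int_0^1g_t^{-2}$, which also has period 1, it satisfies

$$f_{\tau\tau}=2\beta_tQ_t\,f(f^2-1)+P_t\,(t+\tilde V-\sigma)f,\qquad \beta_t=\int_0^1Qg_t^4\,dy\int_0^1g_t^{-2}dy . \tag{5}$$

Here $P_t$ and $Q_t$ are positive and periodic, and $Q_t$ has mean 1 in $\tau$.

We call a trap *single-well* if it is continuous, vanishes at 0, is monotone on each side of 0, and tends to infinity in both directions.

**Lemma 2.** *For any single-well $\tilde V$ we have $F_\sigma\le g_\sigma$. For each $y$, the sequence $F_\sigma(y+j)$, $j\in\mathbb Z$, is unimodal.*

*Proof.* Every component of $\{f>1\}$ is bounded. Each one meets the interval $J=\{\sigma-\tilde V>t\}$, since otherwise $f$ would be convex on it and equal to 1 at both ends. If there were two components, $f$ would have a local minimum in $J$ with $f\le1$. At such a point (5) gives $f_{\tau\tau}<0$, a contradiction. Thus $\{F>g_t\}$ is an interval for every $t$, and is empty for $t=\sigma$. Both claims follow, because $g_t(y)$ takes every positive value. ∎

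Taking $P=Q=1$ shows that $b^2\le\varepsilon$ and that the even function $b$ decreases for $y>0$. The decrease is strict, since $b$ is analytic. We write $t_0=b(0)^2=m^*\nu_0$.

**Lemma 3.** *Let $T_1,T_2:\mathbb R\to[0,t_0]$. Suppose that for each $s\in(0,t_0)$ the sets $\{T_1>s\}$ and $\{T_2>s\}$ differ by at most two intervals, each of length at most $d(s)$. Then*

$$\left|g_{T_1(y)}(y)^2-g_{T_2(y)}(y)^2\right|_P\le2\int_0^{t_0}(1+d(s))\,dN(s).$$

*Proof.* Write $g_T^2=\int_0^T\partial_sg_s^2\,ds$. The function $P\,\partial_sg_s^2$ is nonnegative and periodic. Its integral over an interval of length $d$ is therefore at most $(1+d)N'(s)$. ∎

Define $\Psi(y)=g_{b(y)^2}(y)$. In the new variables $\rho_E$ is $g_{b(x(y))^2}(y)^2$, which by Lemma 3 lies within $4N(t_0)$ of $\Psi^2$. Exact solutions are ordered, so the distance between two exact densities equals the difference of their norms. Correcting the norm therefore at most doubles an error. Theorem 1 is thus reduced to showing that

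$$|F^2-\Psi^2|_P\le KN(t_0)\quad\text{for some }F=F_\sigma,\text{ or for }F=0. \tag{6}$$

### D. Properties of the envelope

Introduce

$$R=\frac{\sqrt{2\varepsilon}}\omega,\qquad \lambda_0=(\omega^2\varepsilon)^{1/3},\qquad W=\lambda_0+|\lambda|,\qquad M=\int b^2 .$$

Here $R$ is the Thomas-Fermi radius and $\lambda_0$ is the energy scale of the edge layer [9]. Since $\omega<2\varepsilon$, we have $\lambda_0<2\varepsilon$ and $\omega^2<2\lambda_0^2$. Hence $V'^2=2\omega^2(\varepsilon-\lambda)\le4\lambda_0^2W$, which gives

$$|V'|\le2\sqrt{\lambda_0}\,W . \tag{7}$$

For $0<s<t_0$, define positive radii $X(s)$ and $Y(s)$ by $\lambda(X)=s$ and $b(Y)^2=s$.

**Lemma 4.**

(a) *We have $b^2\le W$, $|q|\le W$ and $Y(s)\le X(s)+2/\sqrt s$. For $|y|>R$ we have $b\le1/(|y|-R)$.*

(b) *If $\varepsilon\ge6\omega$, then $Y(s)\ge X(s)-8/\sqrt s$, and for $|y|<R$*

$$b^2\ge\lambda e^{-14\lambda_0^3/\lambda^3}\ge\lambda-14\lambda_0^3/\lambda^2 .$$

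(c) *If $\varepsilon\ge0.6\,\omega$, then $b^2\ge cW$ wherever $\lambda\ge-2\lambda_0$.*

(d) *We have $\int Vb^2\le\varepsilon M$ and $\int(V-\varepsilon)_+^2b'^2\le8\omega^2\varepsilon M$. Moreover*

$$\int b''^2+\frac13\int\frac{b'^4}{b^2}+4\int b^2b'^2=\omega^2M. \tag{8}$$

*Proof.* (a) Fix $y\ge0$ with $b(y)^2>t:=\lambda(y)_+$. To the right of $y$ we have $q\ge b^2-t$. Integrating $(b'^2)'=4qbb'$ out to the point where $b^2=t$, possibly infinity, gives

$$-b'\ge b^2-\lambda_+ .$$

This is trivially true at all other $y\ge0$. For $y\ge R$ it says $(1/b)'\ge1$, so $b\le1/(y-R)$.

On $[0,R]$ it gives $q'\le V'-2bq$. Since $q(0)\le0$ and $V'/(2b)$ increases, we get $q\le V'/(2b)$ there. Where $q>0$ this yields $q^{3/2}\le qb\le\frac12V'(R)\le\lambda_0^{3/2}$. By monotonicity of $b$, we then have $b^2\le\lambda_++\lambda_0$ everywhere, which gives the first two bounds.

If $X<Y\le R$, then

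$$\tfrac12V'(Y)(Y-X)\le V(Y)-V(X)=q(Y)\le \frac{V'(Y)}{2\sqrt s},$$

so $Y-X\le1/\sqrt s$. If $Y>R$, apply this at the higher level $b(R)^2$ to get $R-X\le1/\sqrt s$, and add $Y-R\le1/\sqrt s$.

(b) Put $\theta=7\lambda_0^3/\lambda^3$ and $v=\sqrt\lambda\,e^{-\theta}$ on $|y|<R$, extended by zero. Direct differentiation gives

$$\frac{v''}v=-\left(\tfrac12+3\theta\right)\frac{\omega^2}\lambda+\left(9\theta^2-9\theta-\tfrac14\right)\frac{2\omega^2(\varepsilon-\lambda)}{\lambda^2}.$$

For $\theta\le2$ this is at least $-\frac{13}{14}\theta\lambda\ge-2\lambda(1-e^{-2\theta})$. For $\theta>2$, the assumption $\varepsilon\ge6\omega$ forces $\lambda<\varepsilon/2$, and the expression is positive. In both cases $v''\ge2(v^2-\lambda)v$. Hence $v/b$ cannot have a maximum above 1, and $b\ge v$.

Now let $d=8/\sqrt s$, where we may assume $d<X$. At $y=X-d$ we have $\lambda\ge s+\frac12\omega^2dX$. It follows that $b^2>s$ there whenever $dX\lambda^2>28\varepsilon$.

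- If $s\ge\varepsilon/2$, then $dX\lambda^2\ge d^2s^2\ge32\varepsilon$.
- If $s<\varepsilon/2$, then $\omega^2X^2>\varepsilon$ and $\lambda^2\ge2s\omega^2dX$, so $dX\lambda^2>128\varepsilon$.

(c) For $\varepsilon\le6\omega$, rescale to $\omega=1$. The solution then exceeds the fixed positive solution with $\varepsilon=0.6$, and the region in question is bounded.

For $\varepsilon>6\omega$, part (b) covers $\lambda\ge\lambda_0$. On the remaining layer $|V'|\ge\lambda_0^{3/2}$, so its width on each side is at most $3\lambda_0^{-1/2}$. By (a) and (7), $|q|\le K\lambda_0$ within a distance $\lambda_0^{-1/2}$ of the layer. Harnack's inequality on this scale gives $b^2\ge c\lambda_0$ throughout it.

(d) All boundary terms below vanish, because $b$ has Gaussian decay and $b'/b$ grows at most linearly. Multiplying (4) by $b$ gives the first bound. Multiplying by $\zeta^2b$, with $\zeta=(V-\varepsilon)_+$, gives

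$$\int\left[(\zeta b)'\right]^2\le\int\zeta'^2b^2\le2\omega^2\varepsilon M,$$

and the second bound follows. Finally, differentiate (4):

$$b'''=2qb'+4b^2b'+2V'b . \tag{9}$$

Multiply by $b'$, integrate, and use $2\int qb'^2=\int b''b'^2/b=\frac13\int b'^4/b^2$. This gives (8). ∎

## III. Stationary solutions

We prove (6) separately for $\varepsilon<\varepsilon_0$ and $\varepsilon\ge\varepsilon_0$. The threshold $\varepsilon_0\le t_1$ is a small universal constant, fixed in the first subsection.

### A. Weak nonlinearity

Let $\varepsilon<\varepsilon_0$. Then $\omega$ and $\lambda_0$ are small, $R>1$, and $\frac12b\le\Psi\le2b$. By (7), $W$ changes by at most a factor 2 over two periods, and

$$|\tilde V-V|\le K\sqrt{\lambda_0}\,W,\qquad |\tilde V-V|\le\omega^2(1+|y|).$$

Put $w=\min(1,W)$ and $\chi(y)=\int_0^y(P-1)$, so that $b^2\le w$ and $|\chi|\le1$. We use the norm

$$\|z\|_*^2=\int(z'^2+wz^2).$$

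On a cell $I=[j,j+1]$, and for $\varpi$ equal to $1$, $P$ or $Q$,

$$\sup_Iz^2\le2\int_I\varpi z^2+2\int_Iz'^2 . \tag{10}$$

Thus $P$ or $Q$ may be inserted in the second term of the norm, on any collection of cells, at the cost of a universal factor.

We also need the weighted bound

$$\int(1+P)\,\frac{\varepsilon+V}{w}\,b^2\le KM. \tag{11}$$

To prove it, we first show $\varepsilon\int b^2/w\le KM$. If $\varepsilon\le6\omega$, this follows from $w\ge\lambda_0\ge c\varepsilon$. If $\varepsilon>6\omega$, use $b^2\le w$ on $|y|\le2R$, together with $M\ge c\varepsilon R$ from Lemma 4(b), and use $w\ge\varepsilon$ on $|y|>2R$.

Next, $V\le\varepsilon+|\lambda|$ and $|\lambda|/w\le1+\varepsilon+V$, so Lemma 4(d) gives (11) without the factor $P$. To insert $P$, bound $b$ on each cell by its values on the neighboring cell nearer the origin. On the two central cells use $b(0)\le2b(1)$, which follows from $b''\ge-2\varepsilon b(0)$. The weight $(\varepsilon+V)/w$ is comparable on neighboring cells, so (11) follows.

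**The residual.** Let $r=-\frac12\Psi''+P(\tilde V-\varepsilon)\Psi+Q\Psi^3$. We claim that

$$\left|\int rz\right|\le K\omega\sqrt M\,\|z\|_* . \tag{12}$$

Write $\Psi=h(y,b(y))$ with $h(y,b)=b\,k(y,b^2)$. The equation for $g_t$ and Eq. (4) give

$$r=\tfrac12(P-1)kb''+P(\tilde V-V)\Psi-\left[\tfrac12(h_b-k)b''+h_{yb}b'+\tfrac12h_{bb}b'^2\right].$$

By Lemma 1 the bracket is at most $Kb\,(b|b''|+b|b'|+b'^2)$ in modulus. The second factor has $L^2$ norm at most $K\omega\sqrt M$ by (8), and $\|bz\|_2\le\|z\|_*$. So the bracket obeys (12).

The middle term obeys (12) by the Cauchy-Schwarz inequality and (11), since $(\tilde V-V)^2\le4\omega^2(\varepsilon+V)$.

In the first term we write $P-1=\chi'$ and integrate by parts. The total $y$ derivative of $k$ is $O(b^2+b|b'|)$. With (9), the result is at most

$$K\int|b''||z'|+K\int\left(b^2|b''|+b^2|b'|+|V'|b+|qb'|\right)|z| .$$

All contributions but the last are controlled by (8) and (11). For the last we need $\int q^2b'^2/w\le K\omega^2M$.

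- Where $W\le1$, the integrand is at most $|q|b'^2=\frac12|b''|b'^2/b$, and (8) applies.
- Where $W>1$, we have $w=1$ and $|q|\le2(V-\varepsilon)_+$, and Lemma 4(d) applies.

This proves (12).

**The linear eigenvalues.** Let $\Lambda_1<\Lambda_2$ be the lowest eigenvalues of $-\frac12v''+P\tilde Vv=\Lambda Pv$. For small $\omega$,

$$\Lambda_1<0.6\,\omega,\qquad \Lambda_2\ge0.75\,\omega . \tag{13}$$

Indeed, $|\int(P-1)f|\le\int|f'|$, so the trial function $e^{-\omega y^2/2}$ gives $\Lambda_1\le\frac12\omega(1+K\sqrt\omega)$.

For the second bound take $L=\lceil1.25\,\omega^{-1/2}\rceil$ and suppose $\int_{-L}^Lv=0$. Wirtinger's inequality and $\chi(\pm L)=0$ give

$$\int_{-L}^LPv^2\le\left(\frac{4L^2}{\pi^2}+\frac{4L}\pi\right)\int_{-L}^Lv'^2 .$$

Outside $[-L,L]$ we have $\tilde V\ge0.78\,\omega$. Since $\pi^2/(8L^2\omega)\to0.789\ldots$ as $\omega\to0$, the min-max principle gives the claim.

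**Comparison with an exact solution.** Let $F=F_\sigma$ and $z=F-\Psi$. The operator $H=-\frac12\partial_y^2+P(\tilde V-\sigma)+QF^2$ is nonnegative, because it annihilates $F>0$. Subtracting the equations for $F$ and $\Psi$ gives

$$\mathcal B:=\langle z,Hz\rangle+\int Q(F+\Psi)\Psi z^2-(\sigma-\varepsilon)\int P\Psi z=-\int rz. \tag{14}$$

We now choose $\sigma$ so that $\mathcal B\ge c\|z\|_*^2$.

*Case 1: $\varepsilon\ge0.6\,\omega$.* Take $\sigma=\varepsilon$, which is allowed by (13). For any $0<\eta\le1$,

$$\mathcal B\ge\eta\int\left[\tfrac12z'^2+P(\tilde V-\varepsilon)z^2\right]+\tfrac14\int Qb^2z^2 .$$

Let $J$ be the union of the cells on which $\lambda\ge-\lambda_0$ somewhere. Outside $J$ we have $\tilde V-\varepsilon\ge W/4$. On $J$ we have $\lambda\ge-2\lambda_0$, so $b^2\ge cW$ by Lemma 4(c). There also $|\tilde V-\varepsilon|\le2W\le K\varepsilon_0$, and (10) gives

$$\int_JP|\tilde V-\varepsilon|z^2\le K\int_JQWz^2+K\varepsilon_0\int z'^2 .$$

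For small $\varepsilon_0$ it follows that

$$\mathcal B\ge\frac\eta4\int z'^2+\frac\eta4\int_{\mathbb R\setminus J}PWz^2+(c-K\eta)\int_JQWz^2 .$$

A small universal $\eta$ gives $\mathcal B\ge c\|z\|_*^2$.

*Case 2: $\varepsilon<0.6\,\omega$.* Choose $\sigma$ so that $\int PF^2=\int P\Psi^2$, and put $S=\int Pz^2$. Then

$$\int PFz=-\int P\Psi z=S/2,\qquad S\le2\int PF^2,$$

the inequality holding because $F$ and $\Psi$ are positive. The component of $z$ orthogonal to $F$ in $L^2(P\,dy)$ therefore has squared norm at least $S/2$.

Let $\Lambda$ be the second eigenvalue of $H+\sigma P$ with weight $P$. Then $\Lambda\ge\max(\sigma,0.75\,\omega)$, and

$$\mathcal B\ge\tfrac12(\Lambda-\sigma)S+\tfrac12(\sigma-\varepsilon)S\ge\tfrac1{10}\Lambda S .$$

Directly from (14) we also have $\mathcal B\ge\int(\frac12z'^2+P\tilde Vz^2)-\Lambda S$. Since $W\le K(\omega+\tilde V)$ in this case, the two bounds give $\mathcal B\ge c\|z\|_*^2$.

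In both cases (12) and (14) yield $\|z\|_*\le K\omega\sqrt M$. Using (11) and $w\ge\lambda_0$,

$$|F^2-\Psi^2|_P\le\int P(z^2+4b|z|)\le K\left(\frac{\omega^2}{\lambda_0}+\frac\omega{\sqrt\varepsilon}\right)M\le\frac{KM}R .$$

Because $\int Vb^2\le\varepsilon M$, at least three quarters of $M$ lies in $|y|\le2R$. Hence $M\le KRt_0\le KRN(t_0)$, and (6) follows.

### B. Strong nonlinearity

At high density we have no expansion of $g_t$. We use convexity instead, and first prove a result that holds for any single-well trap.

**Theorem 2.** *Replace the harmonic trap in (1) by any single-well trap $V_{\rm ext}$. For every lattice, the ground state with chemical potential $\mu$ satisfies*

$$\int\left|\psi(x)^2-u_{(\mu-V_{\rm ext}(x))_+}(x)^2\right|dx\le K\left[n(\mu)+\sqrt{\frac{n(\mu)}{m^*\gamma}}\right].$$

The subtracted density is the local density approximation in the form suggested by Ref. [3]. In the variables of Sec. II C, with $\tilde V=m^*V_{\rm ext}(x(y))$, the right side is $K[N(\sigma)+\sqrt{N(\sigma)}]$.

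*Proof.* **Step 1.** We show that for all $y$ and all $t>0$,

$$\beta_t\ge\tfrac1{16}\min\left(1,g_t(y)^2\right). \tag{15}$$

Put $v=1/g_t$. Multiplying the equation for $g_t$ by $v$ gives

$$\int_0^1g_t^2v'^2=2\int_0^1Qg_t^2-2t\le2\max v^2\int_0^1Qg_t^4 .$$

By the Cauchy-Schwarz inequality, $\max v-\min v\le\frac12\int_0^1|v'|\le\sqrt{\beta_t/2}\,\max v$. If $\beta_t\le\frac12$, it follows that $\max g_t\le2\min g_t$. Then $\beta_t\ge\min g_t^4/\max g_t^2\ge\max g_t^2/16$, which proves (15).

**Step 2.** Let $L$ be a positive multiple of 3 with $\beta_tL^2\ge18$, and consider the window $[y-L,y+L]$. If $\sigma-\tilde V\le t$ on the window, put $Z=(f-1)_+$. If $\sigma-\tilde V\ge t$ on it, put $Z=(1-f)_+$. We claim that in either case

$$Z(y-L)+Z(y+L)\ge4Z(y). \tag{16}$$

Place $y$ at $\tau=0$. By (5), $Z$ is convex in $\tau$. It satisfies $Z_{\tau\tau}\ge2\beta_tQ_tZ$ in the first case, and $Z_{\tau\tau}\ge2\beta_tQ_tZ(1-Z)$ in the second.

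Suppose (16) fails, and write $Z_0=Z(0)>0$. Convexity gives $Z(\tau)\le Z_0(1+3|\tau|/L)$. Hence $Z(\tau)\ge2Z_0-Z(-\tau)\ge Z_0/2$ for $|\tau|\le L/6$. In the second case $1-Z$ is positive and concave, so $1-Z\ge\frac56(1-Z_0)$ on the same interval. That interval contains exactly $L/3$ periods. Therefore

$$\Delta:=Z(L)+Z(-L)-2Z_0=\int_{-L}^L(L-|\tau|)Z_{\tau\tau}\ge\tfrac5{18}\beta_tL^2Z_0\,\vartheta ,$$

where $\vartheta=1$ in the first case and $\vartheta=\frac56(1-Z_0)$ in the second.

In the first case $\Delta<2Z_0$. In the second, $\Delta<2\min(Z_0,1-Z_0)\le4Z_0(1-Z_0)$. Both contradict $\beta_tL^2\ge18$.

**Step 3.** Fix $y\in[0,1)$, and define

$$F_j=F(y+j),\qquad G(\xi)=g_{(\sigma-\tilde V(y+\xi))_+}(y),\qquad G_j=G(j),\qquad A=g_\sigma(y).$$

By Lemma 2 and the shape of the trap, $F_j$ and $G(\xi)$ are unimodal and bounded by $A$.

For each $s=A/2,A/4,\dots$ consider the indices $j$ with $s<\max(F_j,G_j)\le2s$. By (15) we can choose $L\le K(1+1/s)$ so that Step 2 applies to every $t$ with $g_t(y)\ge s/2$. Let $\delta_j$ be the oscillation of $\min(F_i,3s)$ over $|i-j|\le L$, plus that of $\min(G(\xi),3s)$ over $|\xi-j|\le L$. We claim that

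$$|F_j-G_j|\le4\delta_j .$$

This is trivial if $\delta_j\ge s/2$. Otherwise the truncations are inactive on the window, and there are two possibilities.

- If $F_j>G_j$, choose $t$ with $g_t(y)=\max(G_j+\delta_j,s/2)$. Then $\sigma-\tilde V\le t$ on the window. Since $F_{j\pm L}\le F_j+\delta_j$, inequality (16) gives $F_j\le g_t(y)+\delta_j$. As $F_j>s$, this means $F_j\le G_j+2\delta_j$.
- If $G_j>F_j$, choose $t$ with $g_t(y)=G_j-\delta_j>s/2$. Then $\sigma-\tilde V\ge t$ on the window, and (16) gives $F_j\ge G_j-2\delta_j$.

Each truncated unimodal function has total variation at most $6s$, so $\sum_j\delta_j\le24Ls$. The indices at level $s$ thus contribute at most $KLs^2\le K(s^2+s)$ to $\sum_j|F_j^2-G_j^2|$. Summing over the levels gives

$$\sum_j|F_j^2-G_j^2|\le K(A^2+A).$$

Integration against $P(y)\,dy$ over $[0,1]$ and the Cauchy-Schwarz inequality complete the proof. ∎

We return to the harmonic trap and prove (6) for $\varepsilon\ge\varepsilon_0$. Put $R_0=16/\sqrt{\varepsilon_0}$.

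**Wide clouds, $R>R_0$.** Here $\varepsilon/\omega=R\sqrt{\varepsilon/2}>6$. Lemma 4(b) then gives

$$t_0\ge\varepsilon-14\omega^2/\varepsilon>\varepsilon/2 .$$

Choose an even integer $L\in[R/4,R/2]$. The trial function $(1-|y|/L)_+$ gives $\Lambda_1\le4/L^2+\varepsilon/4<\varepsilon/2$. We may therefore take $\sigma=t_0$.

By Theorem 2, $F_\sigma^2$ lies within $K[N(t_0)+\sqrt{N(t_0)}]$ of $g_T^2$, where $T=(t_0-\tilde V)_+$. The endpoints of $\{T>s\}$ differ from $\pm X(s)$ by at most

$$1+\frac{\sqrt{2(\varepsilon-t_0)}}\omega\le1+\frac6{\sqrt s}.$$

By Lemma 4 they differ from $\pm Y(s)$ by at most $1+14/\sqrt s$. Lemmas 3 and 1 now give

$$|g_T^2-\Psi^2|_P\le K\int_0^{t_0}(1+s^{-1/2})\,dN(s)\le K[1+N(t_0)].$$

Since $N(t_0)\ge N(\varepsilon_0/2)\ge\varepsilon_0/8$, this proves (6).

**Narrow clouds, $R\le R_0$.** Let $R_1=2R_0+t_1^{-1/2}$. For $|y|\ge R_1$ we have $q\ge3\varepsilon_0$, and $b^2\le t_1$ by Lemma 4(a). Hence, in that region,

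$$\Psi^2\le4b^2\le4\min(t_0,t_1)\,e^{-c(|y|-R_1)} .$$

The region contributes at most $KN(t_0)$ to $|\Psi^2|_P$. There are boundedly many other cells, and each contributes at most $N(t_0)$. So (6) holds with $F=0$.

This completes the proof of Theorem 1. ∎

## IV. Discussion: limits of validity

### A. The order of the error

**Proposition 3.** *Fix any nonconstant $U$, and let $\Omega\to0$ with $E=0.6\,\Omega/\sqrt{m^*}$ and $C=\int\rho_E$. Then $D\to\infty$ and*

$$\liminf\ \frac1{n_0}\int|\psi^2-\rho_E|\,dx>0 .$$

*Proof.* Here $\varepsilon=0.6\,\omega$, and $b(y)=\sqrt\omega\,\hat b(\sqrt\omega\,y)$ for a fixed profile $\hat b$. Thus $D$ and $R$ are of order $\omega^{-1/2}$, and $N(t_0)$ is of order $\omega$.

Case 1 of Sec. III A, applied at energy $\omega$, shows that $F_\omega$ has a larger norm than our ground state when $\omega$ is small. Hence $\sigma\le\omega$, and $F\le2\sqrt\omega$ by Lemmas 1 and 2.

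On a cell $[j,j+1]$ with $0\le j\le R$, Eq. (3) gives $\int|F''|\le K\omega^{3/2}$. So $F$ is within $K\omega^{3/2}$ of an affine function of $y$ there. The approximate amplitude on the same cell is

$$g_{b(x)^2}=b(j)+b'(j)(x-j)+O(\omega^{3/2}),$$

which is affine in $x$ instead.

Since $\phi$ is not constant, $x(y)$ is not affine. It has a distance $c_U>0$ from the affine functions of $y$ in $L^1([0,1],P\,dy)$. The two amplitudes therefore differ on the cell by at least $c_U|b'(j)|-K\omega^{3/2}$ in this norm, and their sum is at least $c\sqrt\omega$. Since $\sum_{0\le j\le R}|b'(j)|\ge c\sqrt\omega$, the total density error is at least $c\,c_U\omega-K\omega^{3/2}$. ∎

### B. When the linear Bloch function suffices

Take $U=-\kappa\cos2\pi x+\text{const}$ with $\kappa\ge1$. Let $\rho_{\rm lin}=\phi^2B_*^2/\gamma$, where $B_*$ solves (2) with the energy chosen so that $\int\rho_{\rm lin}=C$.

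**Proposition 4.** *Along any sequence of parameters with $\kappa\ge1$ and $D\to\infty$,*

$$\frac1C\int|\psi^2-\rho_{\rm lin}|\,dx\to0\quad\Longleftrightarrow\quad\frac{\nu_0}{\sqrt\kappa}\to0\quad\Longleftrightarrow\quad\frac{n_0}{\kappa^{1/4}}\to0 .$$

*Proof.* We use the harmonic approximation for a nondegenerate well [17]. It gives $-\min U\le K\sqrt\kappa$, a second periodic eigenvalue of at least $c\sqrt\kappa$, and $c\le\gamma/\kappa^{1/4}\le K$. It also shows that $\kappa^{-1/8}\phi(\kappa^{-1/4}\xi)$, restricted to one well, tends in $L^2$ to a Gaussian as $\kappa\to\infty$.

Write $v=u_\nu/\sqrt{n(\nu)}$. Since $B$ is unimodal, replacing it on each cell by one of its values there changes $\rho_E$ by at most $2n_0$ in $L^1$. We call this freezing the envelope.

*Sufficiency.* The equation for $u_\nu$ gives $\int_0^1(\frac12v'^2+Uv^2)\le\nu$. For $\nu\le\sqrt\kappa$ it follows that

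$$\|v-\phi\|_2^2\le K\nu/\sqrt\kappa,\qquad \|v\|_\infty^2+\|\phi\|_\infty^2\le K\kappa^{1/4}.$$

Projecting the equation on $\phi$ gives $\nu\int v\phi=n\int v^3\phi$. Hence $n=(\nu/\gamma)(1+o(1))$ as $\nu/\sqrt\kappa\to0$. With the monotonicity of $n$, this proves the second equivalence.

If $\nu_0/\sqrt\kappa\to0$, it also gives $\int_0^1|u_\nu^2-\nu\phi^2/\gamma|=o(n(\nu))$, uniformly for $\nu\le\nu_0$. Freezing the envelope, we find

$$\int|\rho_E-\phi^2B^2/\gamma|=o(C)+O(n_0)=o(C).$$

Now apply Theorem 1. Passing from $B$ to $B_*$ at most doubles the error, because the envelopes are ordered.

*Necessity.* Suppose that $\nu_0\ge\eta\sqrt\kappa$ along a subsequence, for a fixed $\eta>0$. We first claim that

$$\inf_{a\ge0}\int_0^1|u_\nu^2-a\phi^2|\ge c_\eta\,n(\nu)\qquad\text{whenever }\nu\ge\tfrac12\eta\sqrt\kappa. \tag{17}$$

If not, there is a sequence with $\|v-\phi\|_2\to0$. Rescale $x=\kappa^{-1/4}\xi$, and put $\hat v=\kappa^{-1/8}v$. Along a subsequence, $\hat v$ converges locally in $L^2$ to a positive nonconstant function $\hat\phi$. This is a Gaussian or a rescaled Bloch function. The equation reads

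$$\frac{\sqrt\kappa}\nu\left(-\tfrac12\partial_\xi^2+\frac U{\sqrt\kappa}\right)\hat v+\alpha\hat v^3=\hat v,\qquad \alpha=\frac{n\kappa^{1/4}}\nu .$$

The first term tends to zero in distributions, since the operator annihilates the rescaled $\phi$. The maximum principle gives $\alpha\hat v^2\le1-\min U/\nu\le K_\eta$. So $\alpha$ is bounded, and a further subsequence gives $\alpha_\infty\hat\phi^2=1$. This is impossible, and (17) follows.

Next, $t_0\ge\eta$. The narrow cloud argument of Sec. III B, with constants depending on $\eta$, shows that $D\to\infty$ forces $R\to\infty$. By Lemma 4, the cells on which $b^2\ge t_0/2$ then carry at least $cRN(t_0/2)$. The other cells carry at most

$$\int_0^{t_0/2}(2Y+1)\,dN+2N(t_0)\le K_\eta RN(t_0/2)+2N(t_0).$$

So (17) applies to cells holding a fixed fraction of the atoms.

Finally, freezing $B_*$ outside $[-1,1]$ costs at most $2B_*(1)^2/\gamma\le\int_{-1}^1\rho_{\rm lin}$. If $\rho_{\rm lin}$ had vanishing relative error, this cost would be $o(C)$ by Theorem 1. After freezing, $\rho_{\rm lin}$ is a multiple of $\phi^2$ on each cell. Then (17) and Theorem 1 give an error of at least a fixed fraction of $C$, a contradiction. ∎

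In our notation, the condition proposed in Ref. [2] for using the linear Bloch function is $n_0\ll\kappa$. Proposition 4 shows that this is not sufficient in a deep lattice. The correct scale compares the interaction energy with the band gap, as one expects physically. It matches the threshold between weak interaction and Thomas-Fermi behavior found without an axial trap in Ref. [8]. Table I collects the results.

**Table I.** Range and accuracy of the three descriptions.

| Density | Range | $L^1$ error |
|---|---|---|
| $u_{B^2}^2$ | any lattice, any $\Omega$, any $C$ | at most $Kn_0$, optimal order |
| $u_{(\mu-V_{\rm ext})_+}^2$ | any lattice, any single-well trap | at most $K[n(\mu)+\sqrt{n(\mu)/(m^*\gamma)}]$ |
| $\phi^2B_*^2/\gamma$ | cosine lattice, $\kappa\ge1$, $D\to\infty$ | $o(C)$ if and only if $n_0\ll\kappa^{1/4}$ |

## V. Conclusion

One cubic envelope equation, combined with the periodic solutions on a single cell, gives the density of a trapped lattice condensate to within a bounded multiple of one site's population. This holds from the ideal gas limit to the Thomas-Fermi regime, and from a vanishing lattice to isolated wells. The only requirement for a small relative error is that many sites be occupied.

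Our results concern the density of the repulsive ground state in one dimension, and we have not optimized the constant $K$. Uniform bounds for propagating fields and for higher dimensions are not addressed here.
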